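\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\title{On a recurrence for $q$-volumes of order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\LL{\mathcal{L}}
\newcommand\order{\mathcal{O}}
\newcommand\maj{\operatorname{maj}}
\newcommand\dqx{d_q x_1\cdots d_q x_n}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Kim and Stanton that the
$q$-volume of an order polytope is a generating function both for
$(P,\omega)$-partitions and for linear extensions counted by major
index. The three quantities are shown to satisfy one recurrence, which
has only one solution. The $q$-integral is not expanded as a multiple
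series, and no result on $(P,\omega)$-partitions is assumed. Stanley's
major index formula is obtained as a corollary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the $q$-integral
\[
\int_0^1 f(x)\, d_qx = (1-q)\sum_{i=0}^\infty f(q^i) q^i
\]
of Thomae and Jackson, for which we refer to \cite[\S10.1]{AAR}.
Kim and Stanton \cite{KS} iterated it to define the $q$-volume $V_q$ of
a convex polytope. Their main theorem \cite[Theorem~4.4]{KS} says that
the order polytope of a poset $P$ on $\{x_1,\dots,x_n\}$ satisfies
\begin{equation}\label{eq:intro}
V_q(\order(P))=(1-q)^n\sum_{\sigma}q^{|\sigma|}
=\frac{1}{[n]_q!}\sum_{\pi\in\LL(P,\omega)}q^{\maj(\pi)},
\end{equation}
where $\omega(x_i)=i$ and $\sigma$ runs over the
$(P,\omega)$-partitions. They used it to interpret a $q$-Selberg
integral combinatorially. Their methods were later applied by Kim and
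Yoo \cite{KY} to $d$-complete posets.

The known proof of \eqref{eq:intro} has three stages. First, the limits
of all $n$ integrations are worked out and the $q$-integral is expanded
as a multiple series \cite[Proposition~3.4 and Theorem~4.1]{KS}. Second,
the terms of this series are sorted into classes indexed by linear
extensions. Third, the series is summed over each class. The last two
stages make up the proof of a theorem of Stanley \cite{Stanley72},
\cite[Theorem~3.15.7]{EC1}, which is quoted in \cite{KS}. See
\cite{Gessel} for its history.

We replace all three stages by one induction. Shrink the unit cube to
$[0,q]^n$ one side at a time, in the order $x_n,x_{n-1},\dots,x_1$.
The step for $x_k$ costs no $q$-volume unless $x_k$ is maximal in $P$,
and then it costs $1-q$ times a $q$-volume for the smaller poset
$P-x_k$. The $n$ steps together multiply the $q$-volume by $q^n$.
These two facts determine the $q$-volume, and each of the other two
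expressions in \eqref{eq:intro} is seen in a few lines to behave in the
same way. Beyond linearity, we need only two rules for the one-variable
$q$-integral, \eqref{eq:scale} and \eqref{eq:step} below.

Several earlier ideas are close to this argument. At $q=1$ it is the
classical computation of a volume by pyramids with apex at the origin.
The case of a unique maximal element is a standard fact about
$P$-partitions, see \cite[Lemma~3.1]{KY}. Keeping track of the last
letter is a known way to find recurrences for the major index, used by
Foata and Zeilberger \cite[\S3]{FZ}. For an anti-chain, our recurrence
for the major index is a specialization of a difference equation of
Baxter and Zeilberger \cite[(RecF)]{BZ}. Treating the variables in turn
also resembles the coin-tossing game of Moritz and Williams \cite{MW},
see \cite{Rawlings}, in which the major index governs the order in
which the players drop out. What is new here, to our knowledge, is that
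the iterated $q$-integral can be seen directly to satisfy such a
recurrence, and that this alone proves \eqref{eq:intro}.

Here is the plan of the paper.

In Section~\ref{sec:defn} we fix the notation.

In Section~\ref{sec:prop} we prove the recurrence for $q$-volumes.

In Section~\ref{sec:main} we deduce \eqref{eq:intro}.

In Section~\ref{sec:trunc}, which is not needed for \eqref{eq:intro},
we apply the same argument to an arbitrary integrand over a truncated
order polytope.

\section{Definitions}
\label{sec:defn}

In this section we recall multiple $q$-integrals and order polytopes,
with the conventions of \cite{KS}.

Fix a real number $0<q<1$ and a positive integer $n$. Write
$[m]_q=(1-q^m)/(1-q)$ and $[m]_q!=[1]_q\cdots[m]_q$. For a word
$w=w_1w_2\cdots$ of integers, the \emph{major index} $\maj(w)$ is the
sum of the positions $i$ with $w_i>w_{i+1}$.

\begin{defn}
The \emph{$q$-integral} of $g$ from $a$ to $b$ is
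\begin{equation}\label{eq:def}
\int_a^b g(x)\,d_qx=(1-q)\sum_{i=0}^\infty
\bigl(g(bq^i)bq^i-g(aq^i)aq^i\bigr).
\end{equation}
\end{defn}

Two rules can be read off from \eqref{eq:def}:
\begin{align}
\int_{qa}^{qb}g(x)\,d_qx&=q\int_a^b g(qx)\,d_qx, \label{eq:scale}\\
\int_a^b g(x)\,d_qx-\int_a^{qb}g(x)\,d_qx&=(1-q)\,b\,g(b).
\label{eq:step}
\end{align}

\begin{defn}\label{defn:multiple}
Let $D\subset\mathbb{R}^n$ be a convex polytope. We call $x_j$
\emph{outer} to $x_i$ if $j>i$, and \emph{inner} to $x_i$ if $j<i$.
Given values of the variables outer to $x_i$, the \emph{range} of $x_i$
is the interval
\[
D_i=\{y_i : y\in D,\ y_j=x_j \text{ for all } j>i\}.
\]
We put
\[
\int_D f\,\dqx=\int_{\min D_n}^{\max D_n}\cdots
\int_{\min D_1}^{\max D_1} f\,\dqx .
\]
The \emph{$q$-volume} $V_q(D)$ is this $q$-integral with $f=1$.
\end{defn}

Any other order of integration is reduced to this one by renaming the
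variables. We use the same definition for a polytope in a subset of the
variables, always integrating in increasing order of subscripts. A
polytope in no variables has $q$-volume $1$.

From now on a \emph{poset} is a partial order $P$ on a subset of
$\{x_1,\dots,x_n\}$, with the labeling $\omega(x_i)=i$. Deleting $x_k$
gives the poset $P-x_k$, whose elements keep their labels.

\begin{defn}
Let $P$ be a poset and $I$ a box $\prod_{x_i\in P}[a_i,b_i]$. The
\emph{truncated order polytope} $\order_I(P)$ consists of the points of
$I$ such that $x_i\le x_j$ whenever $x_i<_P x_j$. When $I$ is the unit
cube it is the \emph{order polytope} $\order(P)$.
\end{defn}

\begin{defn}
A \emph{$(P,\omega)$-partition} is a map $\sigma:P\to\{0,1,2,\dots\}$
such that $x_i<_P x_j$ implies $\sigma(x_i)\ge\sigma(x_j)$, with strict
inequality if $i>j$. The sum of its values is denoted by $|\sigma|$.
We write $\LL(P,\omega)$ for the set of \emph{linear extensions} of $P$,
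that is, the arrangements of its labels in which $i$ precedes $j$
whenever $x_i<_P x_j$.
\end{defn}

\begin{remark}
Definition~\ref{defn:multiple} is meaningful for the polytopes that we
use, whose boxes have all $a_i,b_i$ in $\Lambda=\{0,1,q,q^2,\dots\}$.
Indeed, if the outer variables lie in $\Lambda$, then so do the endpoints
of $D_i$, because coordinates sharing a value outside $\Lambda$ can be
moved together slightly in either direction. Hence the terms of
\eqref{eq:def} at points outside the range cancel. The series converge
because the integrands are bounded.
\end{remark}

\section{Properties of $q$-volumes}
\label{sec:prop}

In this section we find how the $q$-volume of an order polytope changes
as the cube is shrunk.

\begin{defn}
For a poset $P$ and $0\le k\le n$, let
\[
\order_k(P)=\{x\in\order(P): x_i\le q \text{ for all } i>k\},
\qquad A_k(P)=V_q(\order_k(P)).
\]
\end{defn}

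Thus $\order_n(P)=\order(P)$ and $\order_0(P)=q\cdot\order(P)$.

\begin{prop}\label{prop:rec}
The numbers $F_k(P)=A_k(P)$ satisfy $F_k(\varnothing)=1$,
\begin{equation}\label{eq:R1}
F_0(P)=q^{|P|}F_n(P),
\end{equation}
and, for $1\le k\le n$,
\begin{equation}\label{eq:R2}
F_k(P)-F_{k-1}(P)=
\begin{cases}
(1-q)F_k(P-x_k) & \text{if $x_k$ is a maximal element of $P$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Applying \eqref{eq:scale} to each of the $|P|$ variables gives
\eqref{eq:R1}.

We turn to \eqref{eq:R2}. If $x_k\notin P$, or if $x_k<_P x_j$ for some
$j>k$, then $\order_k(P)=\order_{k-1}(P)$ and both sides are $0$. In the
remaining case consider
\[
D=\order_k(P),\qquad D'=D\cap\{x_k\le q\}=\order_{k-1}(P),\qquad
E=D\cap\{x_k=1\}.
\]
A point of $D$ is moved into $D'$ by lowering to $q$ all coordinates
that exceed $q$. It is moved into $E$ by raising to $1$ all coordinates
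$x_j\ge_P x_k$, which is allowed since these have $j\le k$. Neither move
changes a variable outer to $x_k$. So the outer variables have the same
ranges in $D$, $D'$ and $E$, and once they are fixed, $x_k$ has a range
$[a,1]$ in $D$ and $[a,q]$ in $D'$.

The inner variables are integrated with $x_k$ held fixed, so they
produce the same function $g(x_k)$ for $D$ as for $D'$, and they produce
$g(1)$ for $E$. By \eqref{eq:step},
\[
\int_a^1 g(x_k)\,d_qx_k-\int_a^q g(x_k)\,d_qx_k=(1-q)g(1).
\]
Integrating over the outer variables, we get
$V_q(D)-V_q(D')=(1-q)V_q(E)$, where $E$ is regarded as a polytope in the
variables other than $x_k$.

If $x_k$ is maximal, then $x_k=1$ puts no condition on the other
variables, so $E=\order_k(P-x_k)$. If $x_k<_P x_j$ for some $j$, then
$x_j=1$ throughout $E$, so $x_j$ is integrated from $1$ to $1$ and
$V_q(E)=0$.
\end{proof}

\begin{exam}\label{exam:V}
Let $n=3$ and let $P$ have the relations $x_2<_P x_1$ and $x_2<_P x_3$.
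Deleting a maximal element leaves one of the triangles
\[
\order_3(P-x_3)=\{0\le x_2\le x_1\le 1\},\qquad
\order_1(P-x_1)=\{0\le x_2\le x_3\le q\},
\]
whose $q$-volumes are $q/[2]_q$ and $q^2/[2]_q$. Summing \eqref{eq:R2}
over $k$ and using \eqref{eq:R1} gives
\[
(1-q^3)V_q(\order(P))=(1-q)\,\frac{q+q^2}{[2]_q},
\qquad\text{so}\qquad
V_q(\order(P))=\frac{q+q^2}{[3]_q!}.
\]
The linear extensions of $P$ are $213$ and $231$, with major indices $1$
and $2$.
\end{exam}

\section{$q$-volumes of order polytopes}
\label{sec:main}

In this section we prove the theorem of Kim and Stanton and record two
consequences.

\begin{thm}[$q$-volume of an order polytope]\label{thm:main}
For every poset $P$ on $\{x_1,\dots,x_n\}$, labeled by $\omega(x_i)=i$,
\[
V_q(\order(P))=(1-q)^n\sum_{\sigma}q^{|\sigma|}
=\frac{1}{[n]_q!}\sum_{\pi\in\LL(P,\omega)}q^{\maj(\pi)},
\]
where $\sigma$ runs over all $(P,\omega)$-partitions.
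\end{thm}

\begin{proof}
For a poset $P$ with $m$ elements and $0\le k\le n$, put
\[
B_k(P)=(1-q)^m\sum_{\sigma(x_i)>0\text{ for all }i>k}q^{|\sigma|},
\qquad
C_k(P)=\frac{1}{[m]_q!}\sum_{\pi\in\LL(P,\omega)}q^{\maj(\pi k)}.
\]
Here $\sigma$ denotes a $(P,\omega)$-partition, and $\pi k$ is the word
$\pi$ followed by the letter $k$. The series is dominated by a product
of $m$ geometric series. The theorem asserts that
$A_n(P)=B_n(P)=C_n(P)$, and all three families equal $1$ on the empty
poset. We show that $B$ and $C$ also satisfy \eqref{eq:R1} and
\eqref{eq:R2}, and that this forces $A=B=C$.

\smallskip
\emph{Partitions.} Adding $1$ to every value of $\sigma$ gives
\eqref{eq:R1}. If $x_k\notin P$ then $B_k(P)=B_{k-1}(P)$. Otherwise the
difference comes from the $\sigma$ with $\sigma(x_k)=0$ and
$\sigma(x_i)>0$ for all $i>k$. There is no such $\sigma$ if
$x_k<_P x_j$, since $j<k$ gives $\sigma(x_k)>\sigma(x_j)\ge0$ and $j>k$
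gives $\sigma(x_k)\ge\sigma(x_j)>0$. If $x_k$ is maximal, the relations
$x_i<_P x_k$ ask only that $\sigma(x_i)\ge0$, strictly for $i>k$, and
this holds already. The difference is then $(1-q)B_k(P-x_k)$.

\smallskip
\emph{Linear extensions.} For $m\ge1$, the number $\maj(\pi k)$ is
$\maj(\pi)+m$ if the last letter of $\pi$ exceeds $k$, and is
$\maj(\pi)$ otherwise. This gives \eqref{eq:R1}. It also shows that only
the $\pi$ ending in $k$ contribute to $C_k(P)-C_{k-1}(P)$. These exist
only if $x_k$ is a maximal element of $P$, and then they are the words
$\tau k$ with $\tau\in\LL(P-x_k,\omega)$. In that case
\[
C_k(P)-C_{k-1}(P)=\frac{1-q^m}{[m]_q!}\sum_{\tau}q^{\maj(\tau k)}
=(1-q)C_k(P-x_k).
\]

\smallskip
\emph{Uniqueness.} Let $P$ be nonempty, and suppose that two solutions
of \eqref{eq:R1} and \eqref{eq:R2} agree on all smaller posets. By
\eqref{eq:R2} their difference at $P$ is a number $d$ independent of
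$k$. By \eqref{eq:R1} we have $d=q^{|P|}d$, so $d=0$.
Proposition~\ref{prop:rec} and induction on $|P|$ now give $A=B=C$.
\end{proof}

Dividing the second equality by $(1-q)^n$ gives Stanley's formula.

\begin{cor}[{\cite[Theorem~3.15.7]{EC1}}]
With the notation of Theorem~\ref{thm:main},
\[
\sum_\sigma q^{|\sigma|}=
\frac{\sum_{\pi\in\LL(P,\omega)}q^{\maj(\pi)}}
{(1-q)(1-q^2)\cdots(1-q^n)}.
\]
\end{cor}

A chain has a single linear extension. This gives the formula of
\cite{KS} that measures how a $q$-volume depends on the order of
integration.

\begin{cor}[$q$-volume of a simplex]
For a permutation $\pi$ of $\{1,\dots,n\}$,
\[
\int_{0\le x_{\pi_1}\le\cdots\le x_{\pi_n}\le1}\dqx
=\frac{q^{\maj(\pi)}}{[n]_q!}.
\]
\end{cor}

\begin{remark}
Summing \eqref{eq:R2} over $k$, as in Example~\ref{exam:V}, gives
\[
V_q(\order(P))=\frac{1}{[n]_q}\sum_{x_k\text{ maximal}}A_k(P-x_k)
\]
for a poset with $n$ elements. This is a $q$-analogue of the
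decomposition of $\order(P)$ into pyramids of height $1$ over its facets
$x_k=1$.
\end{remark}

\section{$q$-integrals over truncated order polytopes}
\label{sec:trunc}

In this section we show that the same argument proves
\cite[Theorem~4.1]{KS}, which allows an integrand and a smaller box.
The $q$-integral over an empty polytope is taken to be $0$.

\begin{thm}
Let $P$ be a poset on $\{x_1,\dots,x_n\}$, let $r_i\ge s_i\ge0$ be
integers, and let $I=\prod_i[q^{r_i},q^{s_i}]$. For any function $f$ on
$I$,
\[
\int_{\order_I(P)}f\,\dqx=(1-q)^n\sum_\sigma
f(q^{\sigma(x_1)},\dots,q^{\sigma(x_n)})\,q^{|\sigma|},
\]
where $\sigma$ runs over the $(P,\omega)$-partitions with
$s_i\le\sigma(x_i)<r_i$ for all $i$.
\end{thm}

\begin{proof}
We allow $P$ to be a poset on any subset of the variables, with
$(1-q)^{|P|}$ in place of $(1-q)^n$, and use induction on
$\sum_i(r_i-s_i)$. If $P$ is empty, both sides are the constant $f$. If
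$r_i=s_i$ for some $i$, or if $\order_I(P)$ is empty, both sides are
$0$.

Otherwise let $s=\min_i s_i$ and $b=q^s$, and let $k$ be the largest
subscript with $s_k=s$. Let $I'$ be $I$ with $s_k$ replaced by $s+1$,
and let $J$ be $I$ with the factor for $x_k$ omitted. By induction it is
enough to show that each side, written as $F(P,I,f)$, satisfies
\begin{equation}\label{eq:R3}
F(P,I,f)-F(P,I',f)=
\begin{cases}
(1-q)\,b\,F(P-x_k,J,f|_{x_k=b}) & \text{if $x_k$ is maximal,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

For the left side, put $D=\order_I(P)$, $D'=\order_{I'}(P)$ and
$E=D\cap\{x_k=b\}$. If some $x_j>_P x_k$ has $s_j>s$, then $D=D'$.
Otherwise, raising all $x_j\ge_P x_k$ to $b$ moves $D$ into $E$, and
these coordinates have $j\le k$. Lowering to $qb$ all coordinates that
exceed $qb$ moves $D$ into $D'$, because every $r_i>s$. The second move
also fixes the variables outer to $x_k$, because $s_j>s$ for $j>k$. As in
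Proposition~\ref{prop:rec}, the outer ranges agree in $D$, $D'$ and $E$,
and \eqref{eq:step} shows that the difference in \eqref{eq:R3} is
$(1-q)b$ times the $q$-integral of $f$ over $E$. If $x_k$ is maximal then
$E=\order_J(P-x_k)$. If not, another coordinate is constant on $E$ and
this $q$-integral is $0$.

For the right side, the difference comes from the $\sigma$ with
$\sigma(x_k)=s$. There are none if $x_k<_P x_j$, since $j<k$ gives
$\sigma(x_k)>\sigma(x_j)\ge s$ and $j>k$ gives
$\sigma(x_k)\ge\sigma(x_j)\ge s_j>s$. If $x_k$ is maximal, the conditions
imposed by the relations $x_i<_P x_k$ follow from $\sigma(x_i)\ge s_i$,
and deleting $x_k$ removes a factor $(1-q)q^s$ from each term. This
proves \eqref{eq:R3}.
\end{proof}

\end{document}
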